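\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mbx}{\mathbf{x}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\mbw}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fint}{F^{\rm interior}}
\newcommand{\Fsl}{F^{\rm slide}}

\title{Tangential \emph{versus} normal: a short proof of the jump
conditions for a limit cycle with hard boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a limit cycle lands on a hard boundary, slides along it and lifts
off, its linear responses can be discontinuous. A theorem of Wang, Gill,
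Chiel and Thomas describes these discontinuities in five statements, two
for the variational dynamics and three for the infinitesimal phase
response curve (iPRC). We derive all five, under the original hypotheses,
from one elementary inequality comparing two trajectories at equal times.
The proof never locates the landing or liftoff of a perturbed trajectory.
It uses no saltation formula, implicit function theorem or second-order
expansion. It also shows that the tangential part of the iPRC is Lipschitz
in time through both transitions.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a \emph{limit cycle with sliding component} (LCSC) one means an
isolated periodic orbit that spends part of each period on a constraint
surface. Such orbits occur in stick-slip mechanics and in neural models
whose firing rates cannot become negative \citep{WGCT2021,WGCT2022}. The
orbit meets the surface at a \emph{landing point} and leaves it
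tangentially at a \emph{liftoff point}.

The effect of a small kick on an oscillator is described by two linear
objects: the variational dynamics $\mbu$ for the displacement, and the
\emph{infinitesimal phase response curve} (iPRC) $\z$ for the timing. The
discontinuities of $\mbu$ at switching events are given by saltation
matrices, which are classical also for sliding motion
\citep{filippov1988,bernardo2008,kong2024}. Those of $\z$ were found for
transversal crossings by \citet{shirasaka2017} and \citet{park2018}, and
for an LCSC by \citet{WGCT2021}, whose Theorem~3.13 collects the results
for both $\mbu$ and $\z$. Their proof quotes the saltation formula at
landing. For the other four statements it builds four separate
constructions, each of which estimates when and where a nearby trajectory
lands or lifts off.

Our goal is a simpler proof of that theorem (Theorem~\ref{thm:main}
below). We use three properties of the constraint. It does not appear in
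the equation for the tangential coordinates. It can only reduce the normal
distance between two trajectories. During sliding, it reduces that
distance to zero. Let $\Delta$ be the displacement of a nearby trajectory
from the cycle, and $\Pi$ the tangential projection. These properties give
\begin{equation}\label{eq:key}
|\Delta(t)-\Pi\Delta(s)|\le C\,(t-s)\,|\Delta(s)|,\qquad s<t,
\end{equation}
whenever $\Delta(s)$ is tangential or the cycle is sliding at time $t$,
whatever switching occurs in between. Each part of the theorem follows by
choosing $s$, $t$ and $\Delta(s)$.

The ingredients have a history. The contraction property of the
constraint is standard for reflected equations and projected dynamical
systems \citep{skorokhod1961,DN1993}. Derivatives of reflected paths,
which are projected on contact with the boundary, have been studied by
\citet{MM1995}, \citet{DZ2005} and \citet{LR2019}. In the optimal control
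of sweeping processes, \citet{AC2018} show that the adjoint vector jumps
only in the normal direction, a close analogue of part (e) below.
Conservation of phase differences is the idea behind the duality of $\mbu$
and $\z$ used by \citet{park2018}, and the reabsorption of a normal kick
is the idea behind part (c) in \citet{WGCT2021}. Our contribution is the
reduction of the whole theorem to \eqref{eq:key}. The proof assumes none
of these results; it needs only Gronwall's inequality and basic facts
about linear differential equations.

The paper proceeds as follows. In \S\ref{sec:theory} we describe the
system, recall the two linear responses and state the theorem. A planar
example is worked out in \S\ref{sec:planar}, and \S\ref{sec:discussion}
discusses the scope of the argument. Appendix~\ref{ap:symbols} lists the
notation and Appendix~\ref{ap:proof} contains the proof.

\section{Linear responses of systems with a hard boundary}
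\label{sec:theory}

\subsection{Sliding motion}

We work in the setting of \citet[\S3]{WGCT2021} and in the coordinates of
their proof. Near the part of the orbit under study, the state is
$\mbx=(\mbw,v)\in\mathbb{R}^{N-1}\times[0,\infty)$ and the hard boundary
is $\Sigma=\{v=0\}$.\footnote{If $\Sigma$ is smooth but curved, let $v$ be
the distance to $\Sigma$ and let $\mbw$ be coordinates of the nearest
point of $\Sigma$. Along $\Sigma$, this choice preserves the splitting of
vectors into tangential and normal parts.} The outward unit normal is
$n=(0,\dots,0,-1)$, and $\Pi=I-nn^\intercal$ sends $(\mbw,v)$ to
$(\mbw,0)$. We call $p$ \emph{tangential} if $\Pi p=p$. Write
$\Fint=(f,g)$ for the interior vector field.

\begin{definition}
The \emph{sliding region} is the set $\{v=0,\ g<0\}$, and the
\emph{sliding vector field} is $\Fsl=\Pi\Fint=(f,0)$. A \emph{trajectory}
is an absolutely continuous curve in $\{v\ge0\}$ whose velocity is, at
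almost every time, $\Fsl$ in the sliding region and $\Fint$ elsewhere.
\end{definition}

Thus every trajectory satisfies
\begin{equation}\label{eq:system}
\mbw'=f(\mbx),\qquad v'=g(\mbx)+\lambda,\qquad
\lambda\ge0,\qquad \lambda=0\ \text{ when } v>0,
\end{equation}
where $\lambda$ equals $-g(\mbx)$ in the sliding region and $0$ elsewhere.
Let $\gamma$ be an LCSC of this system.

\begin{assumption}\label{ass:field}
The field $\Fint$ is $C^1$ up to $\Sigma$. The cycle passes from the
interior into the sliding region at time $t_1$ (landing). It slides until
the first time $t_2$ at which $g=0$ (liftoff), and there
$\nabla g\cdot\Fsl>0$.
\end{assumption}

The last condition makes $g(\gamma(t))$ positive just after $t_2$, so that
$\gamma$ does leave $\Sigma$; we use it for nothing else. We may therefore
fix $J=[t_0,t_3]$, with $t_0<t_1<t_2<t_3$, such that $\gamma$ lies in
$\{v>0\}$ on $[t_0,t_1)$ and on $(t_2,t_3]$, and in the sliding region on
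$(t_1,t_2)$. We call these intervals the three \emph{arcs}.

\subsection{Review of the variational dynamics and the iPRC}

Let $\mbx_\eps$ be the trajectory with
$\mbx_\eps(t_0)=\gamma(t_0)+\eps p$. The variational dynamics is
\[
\mbu(t)=\lim_{\eps\downarrow0}\mbu_\eps(t),\qquad
\mbu_\eps=(\mbx_\eps-\gamma)/\eps .
\]
The \emph{variational equation} is $\mbu'=DF(\gamma(t))\mbu$, with
$F=\Fsl$ on the middle arc and $F=\Fint$ on the other two. The
\emph{saltation matrix} $S$ at $t_i$ is specified by
$\mbu(t_i+)=S\mbu(t_i-)$.

Timing is measured by the asymptotic phase $\phi$. It takes values modulo
the period, and we treat differences of nearby phases as real numbers.

\begin{assumption}\label{ass:phase}
On a neighborhood of the cycle in the domain, $\phi$ is defined and
Lipschitz, and $d\phi/dt=1$ along the trajectory from each point. On
$\Sigma$, away from the landing and liftoff points, $\phi$ has Lipschitz
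tangential derivatives.
\end{assumption}

The iPRC is given by
\[
\z(t)\cdot p=\lim_{\eps\downarrow0}q_\eps(t,p),\qquad
q_\eps(t,p)=\frac{\phi(\gamma(t)+\eps p)-\phi(\gamma(t))}{\eps},
\]
for directions $p$ that keep $\gamma(t)+\eps p$ in the domain. On
$\Sigma$, its normal component is thus defined by the inward kick $p=-n$.

\subsection{Saltations and jumps at landing and liftoff}

\begin{theorem}[{\citealp[Theorem~3.13]{WGCT2021}}]\label{thm:main}
Under Assumptions~\ref{ass:field} and~\ref{ass:phase}, the limit $\mbu$
exists and solves the variational equation on each arc. Moreover:
\begin{enumerate}
\item[(a)] Landing has saltation matrix $S=I-nn^\intercal$.
\item[(b)] Liftoff has saltation matrix $S=I$.
\item[(c)] During sliding, $t_1\le t<t_2$, we have $n\cdot\z(t)=0$.
\item[(d)] The normal component $n\cdot\z$ is continuous at $t_1$.
\item[(e)] The tangential part $\Pi\z$ is continuous at $t_1$ and at $t_2$.
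\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{ap:proof}. We add three remarks.

\begin{remark}
The proof gives rates in (d) and (e): $n\cdot\z(t)=O(t_1-t)$ before
landing, and $\Pi\z$ is Lipschitz on $J$.
\end{remark}

\begin{remark}\label{rem:exist}
As in the original, parts (d) and (e) speak of $\z$ at points off
$\Sigma$, where its existence is understood. The proof does not rely on
this, because its bounds hold for both the upper and the lower limit of
$q_\eps$. Those bounds use only the first sentence of
Assumption~\ref{ass:phase}. The second sentence serves only to make
$\Pi\z$ exist during sliding.
\end{remark}

\begin{remark}\label{rem:extra}
Displacements that arrive at liftoff are tangential, so (b) concerns
tangential vectors. At the end of Appendix~\ref{ap:proof} we check that
$S=I$ also describes an inward kick given exactly at liftoff. There we
also treat the two-sided systems of \citet[Remark~3.8]{WGCT2021}.
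\end{remark}

\section{Application to a planar model}\label{sec:planar}

To illustrate the theorem, and to see that (d) has no counterpart at
liftoff, consider the model of \citet[\S4]{WGCT2021}. The domain is
$[-1,1]^2$ and $\Fint(x,y)=(\alpha x-y,\ x+\alpha y)$, with $0<\alpha<1$.
The cycle leaves the wall $x=1$ at $(1,\alpha)$, say at time $0$, and
follows
\[
\gamma(t)=e^{\alpha t}(\cos t-\alpha\sin t,\ \sin t+\alpha\cos t)
\]
until it lands at a point $(\xi,1)$ at a time $\tau\in(0,\pi/2)$.
Evaluating at $\tau$ gives
$1-\alpha\xi=(1+\alpha^2)e^{\alpha\tau}\sin\tau$.

By (c) and the normalization $\z\cdot\Fsl=1$, we have
$\z=(0,1/(1+\alpha y))$ while sliding on $x=1$, and
$\z=(1/(\alpha x-1),0)$ while sliding on $y=1$. By (d) and (e), the latter
formula supplies the terminal value at $\tau$ for the usual adjoint
equation $\z'=-(D\Fint)^\intercal\z$. Hence
\[
\z(t)=\frac{e^{-\alpha t}}{(1+\alpha^2)\sin\tau}
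\bigl(-\cos(\tau-t),\ \sin(\tau-t)\bigr),\qquad 0<t\le\tau .
\]
At liftoff, $\z(0-)=(0,1)/(1+\alpha^2)$ and
$\z(0+)=(-\cot\tau,1)/(1+\alpha^2)$. The tangential components agree, as
(e) requires, while the normal component jumps.

\section{Discussion}\label{sec:discussion}

The usual derivation of a saltation matrix differentiates the time at
which a trajectory changes mode. At a hard boundary this step can be
omitted, because the two modes share their tangential equation and the
normal displacement vanishes during sliding. Inequality~\eqref{eq:key}
also explains the asymmetry between the two responses. Landing erases the
normal part of a displacement, so $\mbu$ is projected there. A normal kick
given just before landing is erased before it can affect the phase, so
$\z$ is continuous there. A normal kick given just after liftoff is not
erased at once, so $\z$ may jump.

The bounds on $\z$ use only that $\phi$ is Lipschitz and changes at a
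constant rate along trajectories. They therefore also apply to the local
timing response curve of \citet{WGCT2021}, whenever the time remaining in
a region is Lipschitz. Like the original theorem, our argument treats one
smooth boundary at a time and assumes that $\Fsl$ is the orthogonal
projection of $\Fint$. We make no claim about corners, grazing contacts or
other sliding laws.

\appendix

\section{Table of Symbols}\label{ap:symbols}

\begin{center}
\begin{tabular}{@{}cl@{}}
\toprule
Symbol & Meaning\\
\midrule
$\mbw$, $v$ & tangential coordinates; height above $\Sigma$\\
$f$, $g$ & corresponding components of $\Fint$\\
$n$, $\Pi$ & outward normal; projection $I-nn^\intercal$\\
$t_1$, $t_2$ & landing and liftoff times of the cycle $\gamma$\\
$\Delta=(\Delta_\mbw,\Delta_v)$ & displacement $\mbx-\gamma$ of a
trajectory $\mbx$\\
$\mbu_\eps$, $\mbu$ & scaled displacement and its limit\\
$q_\eps$, $\z$ & scaled phase shift; iPRC\\
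\bottomrule
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{thm:main}}\label{ap:proof}

We use the norm $|(\mbw,v)|=\|\mbw\|+|v|$. Let $U$ be a compact
neighborhood of $\gamma(J)$ in the domain, on which $\Fint$ and $\phi$
have Lipschitz constants $L$ and $K$. Put $C=(1+L)e^{L(t_3-t_0)}$.

\begin{lemma}\label{lem:key}
Let $s<t$ in $J$, let $\mbx$ be a trajectory, and let
$\Delta=\mbx-\gamma$. If $|\Delta(s)|$ is below a positive threshold,
which may depend on $s$ and $t$, then:
\begin{enumerate}
\item[(i)] $|\Delta|\le C|\Delta(s)|$ on $[s,t]$.
\item[(ii)] If $t_1<t<t_2$, then $\mbx(t)$ is in the sliding region. One
threshold serves for all $t$ in a compact subset of
$(\max(s,t_1),t_2)$.
\item[(iii)] If $\Delta_v(s)=0$ or $t_1<t<t_2$, then
$|\Delta(t)-\Pi\Delta(s)|\le C(t-s)|\Delta(s)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq:system} we obtain
\begin{align}
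\|\Delta_\mbw(t)-\Delta_\mbw(s)\|&\le\int_s^t\|f(\mbx)-f(\gamma)\|,
\label{eq:w}\\
|\Delta_v(t)|&\le|\Delta_v(s)|+\int_s^t|g(\mbx)-g(\gamma)|.
\label{eq:v}
\end{align}
The first is immediate. For the second, note that when the two heights
differ, the higher trajectory has $\lambda=0$ and the lower has
$\lambda\ge0$. When they agree, $|\Delta_v|$ is at a minimum, so its
derivative is zero if it exists. Hence
$|\Delta_v|'\le|g(\mbx)-g(\gamma)|$ almost everywhere.

(i) While $\mbx$ stays in $U$, the two integrals sum to at most
$L\int_s^t|\Delta|$. So $|\Delta(t)|\le|\Delta(s)|+L\int_s^t|\Delta|$, and
Gronwall's inequality gives $|\Delta(t)|\le e^{L(t-s)}|\Delta(s)|$. For
small $\Delta(s)$, this bound keeps $\mbx$ in $U$ up to time $t_3$. This
proves (i), and shows that the two integrals sum to at most
$C(t-s)|\Delta(s)|$.

(ii) Fix $r$ with $\max(s,t_1)<r<t$. On $[r,t]$ we have
$g(\gamma)\le-2c$ for some $c>0$, so $g(\mbx)\le-c$ there by (i). The
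height $v$ of $\mbx$ is then nonincreasing on $[r,t]$, with $v'\le-c$
while $v>0$. If $v(t)>0$, it follows that
\[
c(t-r)\le v(r)=\Delta_v(r)\le C|\Delta(s)|,
\]
which is false for small $\Delta(s)$. So $v(t)=0$ and $g(\mbx(t))<0$. The
same $r$ and $c$ serve for a compact set of times $t$.

(iii) The left side equals
$\|\Delta_\mbw(t)-\Delta_\mbw(s)\|+|\Delta_v(t)|$. If $\Delta_v(s)=0$, add
\eqref{eq:w} and \eqref{eq:v}. If $t_1<t<t_2$, then $\Delta_v(t)=0$ by
(ii), and \eqref{eq:w} suffices.
\end{proof}

We begin with $\mbu$. By (i) and (ii), on any compact subinterval of an
arc, $\mbx_\eps$ and $\gamma$ obey the same $C^1$ equation
$\mbx'=F(\mbx)$ once $\eps$ is small. There $\mbu_\eps$ solves a linear
equation whose matrix $\int_0^1DF(\gamma+\theta\eps\mbu_\eps)\,d\theta$
tends uniformly to $DF(\gamma)$. Since $\mbu_\eps$ is bounded by (i),
every sequence $\eps\downarrow0$ has a subsequence along which $\mbu_\eps$
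converges at one time in each arc. It then converges throughout each arc,
to a solution $\mbu$ of the variational equation. This solution has
one-sided limits at $t_1$ and $t_2$, because $DF(\gamma)$ is bounded.

We prove (a) and (b) for any such subsequential limit. Together with
$\mbu(t_0)=p$ they determine $\mbu$ uniquely, so the full limit exists.

\paragraph{(a) Landing has saltation matrix $\Pi$.}
Take $s<t_1<t<t_2$ in (iii), divide by $\eps$, and pass to the limit:
\[
|\mbu(t)-\Pi\mbu(s)|\le C(t-s)|\mbu(s)|.
\]
Letting $s\uparrow t_1$ and $t\downarrow t_1$ gives
$\mbu(t_1+)=\Pi\mbu(t_1-)$.

\paragraph{(b) Liftoff has saltation matrix $I$.}
Take $t_1<s<t_2<t$. For small $\eps$, (ii) shows that $\mbu_\eps(s)$ is
tangential. So (iii) applies and yields
$|\mbu(t)-\mbu(s)|\le C(t-s)|\mbu(s)|$. Letting $s\uparrow t_2$ and
$t\downarrow t_2$ gives $\mbu(t_2+)=\mbu(t_2-)$.

\bigskip
We turn to $\z$. Let $s<t$, and start a trajectory at $\gamma(s)+\eps p$
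at time $s$. Its phase difference from $\gamma$ is constant in time, so
\[
\eps\,q_\eps(s,p)=\phi(\gamma(t)+\Delta(t))-\phi(\gamma(t)).
\]
The point $\gamma(t)+\eps\Pi p$ has the same height as $\gamma(t)$, so it
lies in the domain. Suppose that $p$ is tangential or that $t_1<t<t_2$.
Then (iii) and the Lipschitz bound on $\phi$ let us replace $\Delta(t)$ by
$\eps\Pi p$, and for small $\eps$ we get
\begin{equation}\label{eq:dual}
|q_\eps(s,p)-q_\eps(t,\Pi p)|\le KC(t-s)|p|.
\end{equation}

\paragraph{(c) The normal component vanishes during sliding.}
Take $p=-n$ in \eqref{eq:dual}. Since $\Pi n=0$ and $q_\eps(t,0)=0$,
\begin{equation}\label{eq:normal}
\limsup_{\eps\downarrow0}|q_\eps(s,-n)|\le KC(t-s)
\qquad\text{whenever }\max(s,t_1)<t<t_2 .
\end{equation}
For $t_1\le s<t_2$, let $t\downarrow s$. This shows that $n\cdot\z(s)$
exists and is zero.

\paragraph{(d) The normal component is continuous at landing.}
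For $s<t_1$, let $t\downarrow t_1$ in \eqref{eq:normal}. This gives
$|n\cdot\z(s)|\le KC(t_1-s)$, which tends to zero as $s\uparrow t_1$. By
(c), zero is also the value at $t_1$ and just after.

\paragraph{(e) The tangential part is continuous at landing and liftoff.}
For tangential $p$, inequality \eqref{eq:dual} holds for all $s<t$ in $J$,
with $\Pi p=p$. Hence the upper and lower limits of $q_\eps(t,p)$ are both
Lipschitz functions of $t$ on $J$. They agree on $(t_1,t_2)$ by
Assumption~\ref{ass:phase}, and so by continuity they agree at $t_1$ and
$t_2$. Thus $\z\cdot p$ exists at both points and is continuous there.
This completes the proof. \qed

\bigskip
It remains to check the two supplements mentioned in
Remark~\ref{rem:extra}.

\begin{remark}[A kick exactly at liftoff]
Any displacement made at $t_2$ has $\Delta_v(t_2)\ge0$. Afterwards
$\lambda=0$ on $\gamma$, so \eqref{eq:system} gives
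$\Delta_v(t)\ge\Delta_v(t_2)-\int_{t_2}^t|g(\mbx)-g(\gamma)|$. The
matching upper bound is \eqref{eq:v}. Together with \eqref{eq:w}, these
give $|\Delta(t)-\Delta(t_2)|\le C(t-t_2)|\Delta(t_2)|$. So $S=I$ on all
displacements that stay in the domain.
\end{remark}

\begin{remark}[Two-sided systems]
Suppose a second field is given on $\{v<0\}$, is $C^1$ up to $\Sigma$, and
points strictly toward $\Sigma$ near $\gamma([t_1,t_2])$. Suppose also
that its tangential part on $\Sigma$ is $f$; this is the condition for
Filippov's sliding field to equal $\Fsl$. Nearby trajectories that start
in $\{v\ge0\}$ stay there and obey \eqref{eq:system}, so the only new case
is the kick $p=n$ in (c). After such a kick, $|\Delta_v|$ decreases at a
rate bounded away from zero until the trajectory regains $\Sigma$, which
takes time $O(\eps)$. Hence \eqref{eq:v} still holds. So does
\eqref{eq:w}, and the tangential field is Lipschitz across $\Sigma$.
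The proofs of Lemma~\ref{lem:key} and of (c) therefore apply, with a
larger $L$ if necessary.
\end{remark}

\end{document}
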